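\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact density scaling of the spin coherence of polar molecules in an optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Polar molecules pinned in a three-dimensional optical lattice lose Ramsey contrast through dipolar spin exchange, on a time scale that varies roughly as the inverse density. Support for this law has come from dimensional arguments, expansions and simulations. It is not automatic, because the summed coupling strength of a molecule diverges logarithmically at both large and small distances. We prove that the whole contrast curve converges to a function of density times time as the filling tends to zero and the molecule number tends to infinity, at any relative rate. The result holds over any fixed number of interaction times, and it gives the initial decay rate exactly. The main tool is a Lieb--Robinson bound for randomly placed dipoles that uses the vanishing angular average of the interaction. In a cloud of $N$ molecules, the influence of one molecule on another at any fixed time falls off as $1/r^3$, up to a factor smaller than every power of $N$.
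\end{abstract}

\section{Coherence of a dilute gas of polar molecules}

Confinement in a deep 3D lattice protects polar molecules from chemical reactions and turns them into an array of interacting spins. In the account of this work by Covey, Moses, Ye and Jin~\cite{Covey}, a central signature of the interactions is the law $\tau\propto1/\rho$ between the Ramsey coherence time and the density. It was observed with KRb~\cite{Yan} and explained by evaluating the coupling at the mean spacing. A moving-average cluster expansion reproduces the data~\cite{Hazzard}, as well as later measurements with tunable Ising interactions~\cite{Carroll}. Its convergence for spin exchange has been supported by numerics and by experiment, but not proved. Related density scaling is seen in Rydberg gases~\cite{Signoles}, where pair models work well~\cite{Franz}. In magnetic resonance, the problem is solved exactly when the couplings commute~\cite{Abragam,Feldman}, and exchange has been included through expansions in the concentration~\cite{Dzheparov}.

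The difficulty in going further is that $1/r^3$ is marginal in three dimensions. The mean of $\sum_j|J_{ij}|$ is proportional to $\rho\ln(N/f)$, where $f$ is the filling, and dimensional analysis cannot exclude this logarithm from $\tau$. Volume-independent Lieb--Robinson bounds of the usual type require summable couplings~\cite{LR,HK}. At the marginal exponent, the bound of Guo \emph{et al.}~\cite{Guo} grows as $N^{Ct}$ and becomes trivial after a fixed time. The recent bounds of Shou \emph{et al.}~\cite{Shou} reach longer times, but they concern the Frobenius norm, which does not control a fully polarized initial state. Both also assume a minimum spacing, and this is lost in the dilute limit. Here we treat the two divergences together.

\subsection{Spin model and Ramsey contrast}

We measure lengths in units of the mean spacing at the peak filling $f$, so the lattice is $h\mathbb Z^3$ with $h=f^{1/3}$. Site $x$ is occupied independently with probability $h^3g(x/L)$. The profile $g\ge0$ is continuous, has compact support and has maximum 1, so that $N\simeq L^3\int g$. Let $J_\perp$ and $J_z$ be the exchange and Ising couplings at one lattice spacing~\cite{Covey,Hazzard}. With time in units of $4\hbar/(|J_\perp|f)$, the Hamiltonian is
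\begin{equation}\label{H}
H=\sum_{i<j}K_{ij}\sum_{c=1}^3J_c\,\sigma_i^c\sigma_j^c,\qquad
K_{ij}=K(x_i-x_j),\qquad K(x)=\frac{1-3\cos^2\theta}{|x|^3}.
\end{equation}
Here $(J_1,J_2,J_3)=(1,1,\Delta)$ and $\Delta=J_z/J_\perp$, which vanishes at zero electric field. The overall sign of $H$ does not affect the signal.

Every molecule starts in the state $\sigma^1=1$. An ideal echo pulse commutes with $H$ and can be omitted. Since $\prod_i\sigma_i^1$ is conserved, $\av{\sigma_i^2}=\av{\sigma_i^3}=0$. Writing $P_x(t)$ for $\av{\sigma^1}$ of the molecule at $x$, the fringe contrast is the modulus of
\[
\cC(t)=\frac1N\sum_iP_{x_i}(t).
\]

\subsection{The scaling law}

Our main result is the following. \emph{For every $g$ and $\Delta$ there is a continuous, nonrandom function $\cC_g$ such that, for every finite $T$,}
\begin{equation}\label{main}
\sup_{0\le t\le T}|\cC(t)-\cC_g(t)|\longrightarrow0
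\end{equation}
\emph{in probability as $f\to0$ and $L\to\infty$, at any relative rate. At short times,}
\begin{equation}\label{slope}
\cC_g(t)=1-\frac{16\pi^2}{9\sqrt3}\,|1-\Delta|\,\frac{\int g^2}{\int g}\;t+O(t^{4/3}).
\end{equation}

Let $\tau$ be the laboratory time at which the contrast first falls to a given level between $\inf|\cC_g|$ and 1. Such levels exist whenever $\Delta\ne1$. For all but countably many of them, Eq.~\eqref{main} implies that $f\tau$ converges to a finite positive constant. There is thus no logarithmic factor in either $N$ or $f$.

In laboratory units the initial rate is $4\pi^2|J_\perp-J_z|\bar f/(9\sqrt3\,\hbar)$, where $\bar f=f\int g^2/\int g$. This is the value expected from isolated pairs~\cite{Abragam,Franz}, and Eq.~\eqref{slope} shows that it survives in the many-body limit. Taking $f\to0$ first gives the same results for a frozen gas without a lattice.

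Section~2 deals with closely spaced molecules, Section~3 proves the Lieb--Robinson bound, and Section~4 derives Eqs.~\eqref{main} and \eqref{slope}. Throughout, $T\ge1$ is fixed, $R$ is a large length and $\ell=\ln R$. Constants $C$ never depend on $f$, $L$, $R$ or the applied fields. We write $A\lesssim B$ if, for every $\epsilon>0$, $A\le R^\epsilon B$ at large $R$, with the same uniformity. A quantity is \emph{negligible} if it is smaller than every power of $1/R$.

\section{Close neighbors in a randomly filled lattice}

As $f\to0$ the couplings in Eq.~\eqref{H} become unbounded. We handle this by combining strongly coupled molecules into groups. The couplings inside a group will then drop out of every estimate.

\subsection{Typical configurations}

Set $\delta=\ell^{-1/30}$ and $r_0=\ell^3$. Join two molecules if they are closer than $\delta$, and call the connected components \emph{clusters}. A cluster is \emph{large} if it has more than 200 molecules, and \emph{small} otherwise.

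A configuration in a ball of radius $R^2$ is \emph{typical} if every ball of radius $10r_0$ contains at most $10^4r_0^3$ molecules, of which at most $\ell$ belong to large clusters. Any subset of a typical configuration is typical. Its clusters have at most $\ell$ molecules.

The probability of an atypical configuration is negligible. It suffices to test $O(R^6)$ balls of radius $11r_0$. In each, the first condition fails with probability $e^{-cr_0^3}$ by the Chernoff bound. If the second fails, we can extract a forest of $m$ molecules, with $\ell\le m\le\ell+202$. Its edges are shorter than $\delta$, and it has $n\le m/200$ trees, each rooted in the ball. The expected number of other molecules within $\delta$ of a site is at most $C\delta^3$, and there are $(m+1)^{m-1}$ rooted labelled forests. The expected number of such forests is therefore at most
\[
\frac{(m+1)^{m-1}}{m!}\max_n\,(Cr_0^3)^n(C\delta^3)^{m-n}\le(C\ell^{-1/20})^m,
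\]
which is negligible. Adding up to three molecules at prescribed sites changes this bound only by a power of $\ell$.

\subsection{Grouping the molecules}

Call a bond \emph{short} if its length is at most $r_0$, and \emph{long} otherwise. A typical configuration can be divided into groups $\alpha$, with $n_\alpha$ molecules and weights $1\le\omega_\alpha\le\ell^{1.2}$, that have the following properties. Each molecule $j$ inherits the weight $\omega_j$ of its group.

\begin{enumerate}
\item[(G1)] Groups have diameter at most $2\ell^2$. A \emph{regular} group has $\omega_\alpha=1$ and $n_\alpha\le200$. Every other group, called \emph{irregular}, has $n_\alpha\le C\ell^{-0.2}\omega_\alpha$.
\item[(G2)] In any ball of radius $r_0$, the weights of the irregular molecules sum to at most $r_0^3/\ell$.
\item[(G3)] $\sum_{i\in\alpha}\sum_{j\notin\alpha,\ \rm short}|K_{ij}|\,\omega_j\le C\ell^{0.8}\omega_\alpha$.
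\end{enumerate}

To construct them, note first that a region of diameter less than $\delta$ holds at most 200 molecules from small clusters. For any molecule $i$, summing over short bonds to small clusters other than its own thus gives
\begin{equation}\label{back}
\sum_j|x_i-x_j|^{-3}\le C\delta^{-3}\ln(r_0/\delta)\le\ell^{0.11}.
\end{equation}
The \emph{core} consists of the large clusters and of every small cluster whose short bonds to large clusters have $\sum|x_i-x_j|^{-3}>\ell^{0.2}$. These small clusters lie within distance $\ell$ of a large one. By Eq.~\eqref{back}, at most $\ell^{0.91}$ of them meet a ball of radius $5r_0$, so such a ball contains at most $2\ell$ core molecules.

Join core molecules that are within distance $\ell$. Each component has at most $2\ell$ molecules and becomes a group of weight $\ell^{1.2}$. Each remaining cluster becomes a group by itself. It is a \emph{buffer} group of weight $\ell^{0.6}$ if it lies within $\ell$ of the core, and it is regular otherwise.

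Property (G1) is immediate. The irregular weight in a ball of radius $r_0$ is at most $2\ell^{2.2}+C\ell\cdot\ell^3\delta^{-3}\ell^{0.6}\le C\ell^{4.7}$, which gives (G2). For (G3), the sum divided by $\omega_\alpha$ has the following bounds, up to constants:
\[
\begin{array}{l|ccc}
&\alpha\text{ regular}&\alpha\text{ buffer}&\alpha\text{ core}\\\hline
j\text{ outside the core}&\ell^{0.71}&\ell^{0.11}&\ell^{0.51}\\
j\text{ in the core}&\ell^{-0.8}&\ell^{0.8}&\ell^{-1}
\end{array}
\]

Let $\E_x$ denote the average over configurations with site $x$ occupied. A molecule is irregular only if a large cluster lies within $3\ell$ of it, which has probability at most $C\ell^3\delta^{600}=C\ell^{-17}$. Hence
\begin{equation}\label{meanw}
\E_x[\omega_x\mathbf 1_{\rm typical}]\le C.
\end{equation}

\section{Suppression of long-range signals by the dipolar anisotropy}

Consider a typical configuration. We allow the couplings to be cut off at any range $R'$ with $R\le R'\le\infty$, and we add arbitrary time-dependent fields acting on single molecules. With $U(t,s)$ the propagator, define
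\[
G_{ij}(t,s)=\max_{a,b}\big\|[U(t,s)^\dagger\sigma_i^aU(t,s),\sigma_j^b]\big\|,\qquad 0\le s\le t\le T.
\]
This Section proves that
\begin{equation}\label{LRnew}
G_{ij}(t,s)\lesssim(1+|x_i-x_j|)^{-3}.
\end{equation}
Choosing $R$ of the order of the cloud size shows that no fixed time suffices to send a signal across a large cloud, even with arbitrary control of individual molecules. We also need a conventional bound, which is better at very short times. For $R'\le2R$,
\begin{equation}\label{LRold}
\sum_je^{|x_i-x_j|/R}\,G_{ij}(t,s)\le C\omega_iR^{C_0(t-s)},
\end{equation}
where $C_0$ depends only on $\Delta$.

Taking the norm of each term in the equation of motion would discard the sign of $K$. We therefore apply the operators to a vector, where the sign can be used, and follow a hierarchy of higher differences. Bounds on multiple commutators are known for summable interactions~\cite{Bru}. We also let a decay exponent decrease slowly with time, an idea familiar from transport equations~\cite{BC}.

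\subsection{Equations of motion for operator differences}

After reversing the time argument of $H$, we must study $\dot O=i[H,O]$, where $O(0)$ is a Pauli operator in some group $o$. We measure the dependence of an operator $Z$ on a group $\alpha$ by a difference $\partial_\alpha Z$.

For a regular group, expand $Z=Z_0+\sum_a\lambda^aZ_a$ in the nontrivial Pauli strings $\lambda^a$ of the group, and let $\partial_\alpha Z$ be the column of operators $(Z_a)$. For an irregular group, introduce a copy of its Hilbert space. Let $Z'$ be $Z$ with the group exchanged for its copy, and put $\partial_\alpha Z=(Z-Z')/2$.

Both operations are contractions in operator norm. In the first case this holds because $Z_0^\dagger Z_0+\sum_aZ_a^\dagger Z_a$ is the normalized partial trace of $Z^\dagger Z$. Differences on distinct groups commute, and we write $\partial_X=\prod_{\alpha\in X}\partial_\alpha$. For $j\in\beta$,
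\begin{equation}\label{comm}
\|[\sigma_j^c,Z]\|\le C\|\partial_\beta Z\|.
\end{equation}
Indeed, $[\sigma_j^c,Z]=2[\sigma_j^c,\partial_\beta Z]$ for irregular $\beta$. For regular $\beta$ we have $i[\sigma_j^c,Z]=M_j^c\,\partial_\beta Z$, where the bounded row $M_j^c=(i[\sigma_j^c,\lambda^a])_a$ acts from the left.

Split a set of groups as $X=I\cup Y$, with $I$ irregular and $Y$ regular. Form $H_I$ from $H$ by deleting the bonds between different groups of $I$, and then adding a copy $B'$ of each remaining term $B$ that touches a group $\alpha\in I$. For such a term,
\begin{equation}\label{id1}
\partial_\alpha[B,Z]=[B+B',\partial_\alpha Z]+\tfrac12\big([B,Z']-[B',Z]\big).
\end{equation}
The last part vanishes if $B$ acts within $\alpha$. For a bond $B=\sigma_i\sigma_j$ leaving $\alpha$, it equals $\frac12(\sigma_i[\sigma_j,Z']-\sigma_i'[\sigma_j,Z])$.

For a bond leaving a regular group $\alpha\ni i$, define the numbers $z_a={\rm tr}(\lambda^a\sigma_i)$ and $S_{ab}={\rm tr}(\lambda^a\sigma_i\lambda^b)$, with normalized traces. Direct expansion gives
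\begin{align}\label{id2}
\big(\partial_\alpha[\sigma_i\sigma_j,Z]\big)_a={}&[\sigma_i\sigma_j,Z_a]+\sum_b(S_{ab}-S_{ba})\sigma_jZ_b+z_a[\sigma_j,Z]\nonumber\\
&+\sum_b(S_{ba}-z_a\lambda^b-\delta_{ab}\sigma_i)[\sigma_j,Z_b].
\end{align}
The matrix $(S-S^T)\sigma_j$ is Hermitian, so the second term generates a precession that preserves norms. Terms of $H$ inside $\alpha$ give only contributions of the first two types.

Now let $\dot\psi=iH_I\psi$ with $\|\psi\|=1$. For fixed $I$, set $v_Y=(\partial_{I\cup Y}O)\psi$. This choice of $\psi$ cancels the multiplication by $H_I$ from the right, and we obtain
\begin{equation}\label{hier}
\dot v_Y=A_Yv_Y+(\cT v)_Y+(\cV v)_Y+e_Y,
\end{equation}
with $A_Y$ anti-Hermitian. The linear operators $\cT$ and $\cV$ collect the third and fourth terms of Eq.~\eqref{id2} for long bonds that end in regular groups $\beta(j)\notin Y$. With $j$ restricted in this way,
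\begin{align}
(\cT v)_Y&=\sum_{\alpha\in Y}\sum_{i\in\alpha}\sum_cJ_c\,z_i^c\otimes\sum_jK_{ij}M_j^c\,v_{(Y\setminus\alpha)\cup\beta(j)},\label{hop}\\
\|(\cV v)_Y\|&\le C\sum_{\alpha\in Y}\sum_{i\in\alpha}\sum_j|K_{ij}|\,\|v_{Y\cup\beta(j)}\|,\label{branch}
\end{align}
where $z_i^c$ is the column $(z_a)$ belonging to $\sigma_i^c$. Thus $\cT$ moves a difference and $\cV$ adds one.

Everything else is placed in $e_Y$. This includes the full contribution of bonds between two groups of $I$ or two groups of $Y$, for which we use $[\sigma_i\sigma_j,Z]=\sigma_i[\sigma_j,Z]+[\sigma_i,Z]\sigma_j$. Equation~\eqref{comm} and the contraction property give
\begin{equation}\label{err}
\|e_Y\|\le C\sum_{\alpha\in X}\sum_{\beta\ne\alpha}\ \sideset{}{'}\sum_{i\in\alpha,\,j\in\beta}|K_{ij}|\,\|\partial_{(X\setminus\alpha)\cup\beta}O\|.
\end{equation}
The prime keeps bonds that are short, or touch an irregular group, or have $\beta\in X$.

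For $X=\{\alpha\}$, these equations show that $\|\partial_\alpha O\|$ grows at a rate of at most $C\sum_\beta k_{\alpha\beta}\|\partial_\beta O\|$, where $k_{\alpha\beta}=\sum_{i\in\alpha,j\in\beta}|K_{ij}|$ for $\beta\ne\alpha$. This matrix is symmetric, and (G1)--(G3) give $\sum_\alpha\omega_\alpha k_{\alpha\beta}\le C\ell\omega_\beta$. Let $x_\alpha$ be the position of one molecule in $\alpha$. Gronwall's inequality for $\sum_\alpha\omega_\alpha e^{|x_\alpha-x_o|/R}\|\partial_\alpha O\|$ then proves Eq.~\eqref{LRold}.

\subsection{Weights for widely separated groups}

We expect $\partial_XO$ to be small when $X$ is spread out. Let $n_r(X)$ be the volume of the union of balls of diameter $r$ centered at $x_\alpha$, $\alpha\in X\cup o$, divided by the volume of one ball. Define
\[
E(X)=\int_{r_0}^\infty\big(n_r(X)-1\big)\frac{dr}r,\qquad
\av{\alpha\beta}=\max\Big(1,\frac{|x_\alpha-x_\beta|}{r_0}\Big),
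\]
and $d(\beta,X)=\min_{\gamma\in X\cup o}\av{\beta\gamma}$. A new ball at distance $D$ from the nearest center overlaps no other ball if $r<D$. Otherwise at most a fraction $3D/2r$ of it is uncovered. Therefore
\begin{equation}\label{incr}
0\le E(X\cup\beta)-E(X)-\ln d(\beta,X)\le2.
\end{equation}

Fix $0<\epsilon\le1/2$. We will show that, for all nonempty $X$ and all $t\le T$,
\begin{equation}\label{claim}
\|\partial_XO(t)\|<\omega(X)\exp\big[a(t)|X|^2-p(t)E(X)\big],
\end{equation}
where
\[
\omega(X)=\prod_{\alpha\in X}\omega_\alpha,\qquad a(t)=\eta\ell e^{\kappa t},\qquad p(t)=3-\epsilon-\epsilon t/T .
\]
The rate $\kappa$ is chosen below, and $\eta=\epsilon e^{-\kappa T}$. In the rest of this Section, $C$ may depend on $\epsilon$ and $T$ but not on $\kappa$ or $\eta$, while $C_\eta$ may depend on all four. Since $a\le\epsilon\ell$ and all distances are at most $2R^2$, the case $|X|=1$ implies Eq.~\eqref{LRnew}.

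Set $H=0$ at negative times, so that Eq.~\eqref{claim} holds for $t\le0$. Suppose that equality first occurs at time $t$, for a set $X_*=I\cup Y_*$ of size $k$. Because $E(X_*)\le3k\ell$ and $\|\partial_{X_*}O\|\le1$, we must have $k\le9/\eta$. From now on $a=a(t)$ and $p=p(t)$.

For $s<t$, define
\[
w_s(X)=\min_{X'\subseteq X}\exp\big[a(s)|X'|^2-pE(X')\big],\qquad W_s(X)=\omega(X)w_s(X),
\]
and let $\hat X$ be a minimizing subset. Applying Eq.~\eqref{claim} to $\hat X$ at time $s$, or using $\|O\|=1$ if $\hat X$ is empty, gives
\begin{equation}\label{past}
\|\partial_XO(s)\|\le W_s(X)\,e^{-4E(\hat X)/q},\qquad q=\frac{4T}{\epsilon(t-s)}.
\end{equation}

Two properties of these weights follow from Eq.~\eqref{incr}. For $|X|\le2k$, adding $\beta$ to $\hat X$ shows that
\begin{equation}\label{w1}
\frac{w_s(X\cup\beta)}{w_s(X)}\le\min\Big(1,\frac{e^{5ak}}{d(\beta,X)^2}\Big).
\end{equation}
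Next take the minimizer for $X\cup\alpha$. If it lies in $X$, the ratio below is at most 1. If not, we replace $\alpha$ by $\beta$ in it. In either case,
\begin{equation}\label{w2}
\varrho:=\frac{w_s(X\cup\beta)}{w_s(X\cup\alpha)}\le e^6\max_{\gamma\in X\cup o}\max\Big(1,\frac{\av{\alpha\gamma}}{\av{\beta\gamma}}\Big)^p\le C\av{\alpha\beta}^p .
\end{equation}

Call a long bond from $i\in\alpha$ to $j\in\beta$ \emph{steep} if $\varrho>8e^6$. The maximizing $\gamma$ then has $\av{\beta\gamma}<\av{\alpha\gamma}/2$, so that $\av{\alpha\beta}\ge\av{\alpha\gamma}/2$. Long bonds obey $|K_{ij}|\le Cr_0^{-3}\av{\alpha\beta}^{-3}$, and a cell of side $r_0$ carries total weight at most $Cr_0^3$. Since $p\le3-\epsilon$,
\begin{equation}\label{steep}
\sum_{j\ \rm steep}|K_{ij}|\omega_j\varrho\le C\sum_{\gamma\in X\cup o}\av{\alpha\gamma}^{p-3}\int_0^{\av{\alpha\gamma}}r^{2-p}\,dr\le Ck .
\end{equation}

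\subsection{Cancellation from the angular average}

We estimate Eq.~\eqref{hier} in the norm
\[
\|v\|_s=\Big[\sum_{Y:\ k\le|I\cup Y|\le2k}\big(\|v_Y\|/W_s(I\cup Y)\big)^q\Big]^{1/q},
\]
and restrict all operators to these sets. For $t-s\le1/(ak)$, which ensures $q\ge ak\ge\eta\ell k$, we claim that at large $\ell$
\begin{equation}\label{four}
\|v(s)\|_s\le C^k,\quad\|\cT\|_s\le Ckq,\quad\|\cV\|_s\le Cak^2,\quad\|e(s)\|_s\le C_\eta\ell^{0.8}.
\end{equation}

\paragraph{The vector $v(s)$.} By Eq.~\eqref{past}, $\|v(s)\|_s^q\le\sum_Xe^{-4E(\hat X)}$. Minimality forces $d(\beta,\hat X)\le e^{5ak}$ for every $\beta\in X$, so at most $e^{Cak^2}$ sets $X$ share a minimizer. Adding groups one at a time and using Eq.~\eqref{incr} gives $\sum_{|X'|\le2k}e^{-4E(X')}\le(Ckr_0^3)^{2k}\le e^{ak^2}$. Hence $\|v(s)\|_s\le e^{Cak^2/q}\le C^k$.

\paragraph{The operator $\cT$.} We use the Calder\'on--Zygmund theorem in the following form~\cite{Stein,Grafakos}. Let a kernel be smooth away from the origin, homogeneous of degree $-3$ and of zero angular average. Then convolution with its restriction to any shell $r<|x|\le r'$ has norm at most $Cq$ on $L^q(\mathbb R^3)$ for $2\le q<\infty$. The constant is independent of $r$, $r'$ and $q$, and the bound also holds for functions with values in a Hilbert space.

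The same bound holds on $\ell^q$ for the matrix of long bonds. To see this, spread the value at each molecule over a ball of radius $r_0$, convolve, and average over the ball at each molecule. Spreading and averaging are bounded uniformly in $q$, because the density on the scale $r_0$ is bounded. The resulting matrix differs from that of the long bonds by at most $Cr_0(r_0+|x_i-x_j|)^{-4}$, plus $CR'^{-3}$ within $2r_0$ of the outer cutoff. This difference has bounded row and column sums.

To include the weights, fix $X=I\cup Y'$. Sort the molecules into classes $n$ according to $2^{-n-1}<w_s(X\cup\beta(j))\le2^{-n}$. For each integer $m$, the part of the matrix with rows in class $n$ and columns in class $n+m$ is a direct sum over $n$, so it has norm at most $Cq$. Multiplying its entries by $\varrho$ multiplies this bound by at most $2^{1-m}$. All parts with $m\ge-13$ thus contribute $Cq$ in total.

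The remaining bonds are steep. Their weighted row sums are at most $Ck$ by Eq.~\eqref{steep}, and their column sums are at most $R^C$. By interpolation their norm is at most $CkR^{C/q}\le C_\eta$, which is less than $q$ at large $\ell$.

Finally, each $Y$ in Eq.~\eqref{hop} has at most $2k$ choices of $Y'=Y\setminus\alpha$, and each input set arises from at most $2k$ choices of $Y'$. Regular groups have bounded size, so H\"older's inequality gives $\|\cT\|_s\le Ckq$.

\paragraph{The operator $\cV$.} The groups with $d(\beta,X)\le2^ne^{5ak/2}$ occupy at most $Ck8^ne^{15ak/2}$ cells of side $r_0$. The sum of $|K_{ij}|$ over long bonds from $i$ into any $m$ cells is at most $C\ln(2m)$. By Eq.~\eqref{w1}, the weighted row sums in Eq.~\eqref{branch} are thus at most $Ck\sum_{n\ge0}4^{-n}(ak+n)\le Cak^2$. The column sums are at most $Ck^2$, and the bound follows.

\paragraph{The remainder $e(s)$.} Insert Eq.~\eqref{past} into Eq.~\eqref{err} and divide by $W_s(X)$. Each bond then contributes at most $C|K_{ij}|\varrho\,\omega_\beta/\omega_\alpha$. Using Eqs.~\eqref{w2} and \eqref{steep}, we find for each $\alpha$ that
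\begin{itemize}
\item short bonds give $C\ell^{0.8}$, by (G3);
\item long bonds give $C\ell^{-0.2}(\ell+k)$ if $\alpha$ is irregular, by (G1);
\item long bonds from regular $\alpha$ to irregular groups give $Ck$, by (G2);
\item long bonds from regular $\alpha$ to regular groups in $X$ give $Ck$.
\end{itemize}
There are at most $R^{Ck}$ sets, and $R^{Ck/q}\le C_\eta$. This completes the proof of Eq.~\eqref{four}.

\subsection{Reaching arbitrary times}

Let $D_n(s)$ be the term of order $n$ in $\cV$ in the Dyson series from $s$ to $t$, with $A+\cT$ as the unperturbed generator. The product $q(t-s)=4T/\epsilon$ is a constant, so Eq.~\eqref{four} gives
\[
\|D_n(s)\|_s\le C^k\,\frac{[Cak^2(t-s)]^n}{n!}.
\]
This is where the anisotropy matters. For a positive kernel, $\|\cT\|_s$ would be of order $k\ell$, and the constant here would depend on $\eta$.

Go back by a time $u=c/(ak)$ with $c\le1$. Iterating Eq.~\eqref{hier} gives, for the component $Y_*$,
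\[
v(t)=\sum_{n<k}D_n(t-u)\,v(t-u)+\int_{t-u}^t\Big[D_{k-1}(s)\cV v(s)+\sum_{n<k}D_n(s)e(s)\Big]ds .
\]
Only sets of at most $2k$ groups occur. We estimate each term in the norm belonging to its starting time $s$. Note that $W_s(X_*)$ is at most $e^{-[a-a(s)]k^2}$ times the right side of Eq.~\eqref{claim} at time $t$. Also $[a-a(t-u)]k^2\ge\kappa ck/2$ at large $\ell$. Choosing $\psi(t)$ to attain the operator norm, the assumed equality implies
\[
1\le\big(Ce^{-\kappa c/2}\big)^k+C^k\frac{(Cck)^k}{k!}+C_\eta\ell^{-0.2}.
\]
The middle term is at most $(Cc)^k$, with a new constant. We first choose $c$ to make it at most $1/4$, then $\kappa$ to do the same for the first term, and then $\ell$ large to do the same for the last. This contradiction proves Eq.~\eqref{claim}, and with it Eq.~\eqref{LRnew}.

\section{From local clusters to the whole cloud}

We return to a cloud of any size. Let $H_{R,b}$ contain the couplings of range at most $R$ and a nonrandom field $\sum_ib(x_i,t)\sigma_i^1$. Its polarizations are denoted by $P_x^{R,b}$. To compare two Hamiltonians we use Duhamel's formula,
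\begin{equation}\label{duh}
\av{O}_{H}-\av O_{\tilde H}=i\int_0^t\av{\psi_s|[H-\tilde H,\tilde U(t,s)^\dagger O\tilde U(t,s)]|\psi_s}\,ds,
\end{equation}
where $\psi_s$ evolves under $H$.

Put $R_1=\ell^2R$, and suppose that the configuration within $R^2$ of $x$ is typical. For ranges up to $2R$, removing any molecules farther than $R_1$ from $x$ changes $P_x$ negligibly. To see this, compare each system with the union of the clusters that come within $R_1/2$ of $x$. The bonds leaving this union number at most $R^C$, have length at least $\delta$, and start at least $R_1/2-2R$ from $x$. Equations~\eqref{LRold} and \eqref{duh} bound their effect by $R^Ce^{-\ell^2/2}$.

\subsection{Replacing distant molecules by a field}

Distant spins are commonly described in magnetic resonance by a classical dipolar field~\cite{Deville}. We now bound the error of this description. Let $\mu(x,t)=\E_xP_x(t)$ be the exact mean polarization, and set
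\begin{equation}\label{field}
b(y,t)=\sum_{|z-y|>R}h^3g(z/L)K(y-z)\,\mu(z,t).
\end{equation}
Then, for every filling $f\le1$ and every cloud size,
\begin{equation}\label{reduce}
\E_x\sup_{t\le T}\big|P_x(t)-P_x^{R,b}(t)\big|\lesssim R^{-3/2}.
\end{equation}

We first halve the range. Start from $H_{2R,b_0}$ with any nonrandom $b_0$, and define
\[
B_y^c=\sum_{j:\ R<|x_j-y|\le2R}K(y-x_j)\,\sigma_j^c,\qquad \bar B_y^c(s)=\E\av{B_y^c}_s .
\]
Only $\bar B^1$ is nonzero. Compare with $H_{R,b_0+\bar B^1}$. The commutator in Eq.~\eqref{duh} is $\frac12\sum_{i,c}J_c\{B_{x_i}^c-\bar B_{x_i}^c,[\sigma_i^c,\tilde U^\dagger O\tilde U]\}$, so the change in $P_x$ is at most
\begin{equation}\label{half}
C\int_0^tds\sum_{i,c}G_{xi}(t,s)\,\big\|(B_{x_i}^c-\bar B_{x_i}^c)\psi_s\big\| .
\end{equation}
With negligible error, we keep only the molecules within $3R_1$ of $x$, and only the terms with $|x_i-x|\le R_1$. Atypical configurations are then negligible in all averages, since each moment of the molecule number is bounded by a power of $R$. There are two sources of fluctuation in $B_y^c$.

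The first is quantum mechanical. Let $Q_l=(1-\sigma_l^1)/2$, which annihilates $\psi_0$. Since $1-|\psi_0\rangle\langle\psi_0|\le\sum_lQ_l$, the variance of $B_y^c$ is at most $\sum_l\|[Q_l,B_y^c(s)]\|^2$. By Eq.~\eqref{LRnew}, each commutator is $\lesssim R^{-3}$. There are $\lesssim R^3$ terms, so the variance is $\lesssim R^{-3}$.

The second is the random filling. Consider adding a molecule at $z$, and let $\mathcal A$ be its cluster. We compare the systems with and without $z$ to the system without $\mathcal A$. The bonds leaving $\mathcal A$ have total strength at most $\ell^C$. By Eqs.~\eqref{LRnew} and \eqref{duh}, the changes in $\av{\sigma_j^c}$ summed over $j\notin\mathcal A$ are $\lesssim1$, and $\mathcal A$ itself has at most $\ell$ molecules. Thus $F=\av{B_y^c}_s$ changes by $|\delta_zF|\lesssim R^{-3}$. The Efron--Stein inequality for independent occupations~\cite{ES} gives
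\[
{\rm Var}\,F\le\sum_zh^3\,\E|\delta_zF|^2\lesssim R^{-3}.
\]
Prescribing molecules at $x$ and $y$ shifts $F$ by only $\lesssim R^{-3}$.

The norm in Eq.~\eqref{half} therefore has conditional mean $\lesssim R^{-3/2}$. Since $\sum_yh^3(1+|y-x|)^{-3}\lesssim1$ over the retained sites, Eq.~\eqref{LRnew} bounds the mean of the largest change for $t\le T$ by $\lesssim R^{-3/2}$.

Now begin with a range $2^nR$ larger than the cloud and $b_0=0$, and halve it repeatedly. The errors form a geometric series. Each shell has $\sum h^3|K|\le C$, so the accumulated field differs from Eq.~\eqref{field} by $\lesssim R^{-3/2}$. One more use of Eqs.~\eqref{LRnew} and \eqref{duh} proves Eq.~\eqref{reduce}.

\subsection{The dilute limit}

Take any sequence with $h_n\to0$ and $L_n\to\infty$. Let $[z]$ be the lattice site nearest to $z$, and define the profile
\[
m_n(\xi,t)=g(x/L_n)\,\mu(x,t),\qquad x=[L_n\xi].
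\]
We will show that $m_n(t)$ is a Cauchy sequence. Here $\|\cdot\|$ denotes the $L^2$ norm on a fixed ball containing all the supports.

Let $K^{>}$ be $K$ restricted to $|x|>R$. The field of Eq.~\eqref{field} is $\cK_nm_n$, where
\[
\cK_n\phi(y)=\int K^{>}(y-[z])\,\phi(z/L_n)\,dz .
\]
Let $\cK$ be the principal-value convolution with $K$, which is bounded on $L^2$. For square-integrable $\phi$ supported in the ball, and at fixed $R$,
\begin{align}
\big\|\sup_ye^{-|y-L_n\xi|/R}\,|\cK_n\phi(y)|\,\big\|&\le C\|\phi\|,\label{max1}\\
\big\|\sup_ye^{-|y-L_n\xi|/R}\,|\cK_n\phi(y)-\cK\phi(\xi)|\,\big\|&\longrightarrow0.\label{max2}
\end{align}
To obtain Eq.~\eqref{max1}, divide the values of $y-L_n\xi$ into cubes of side $R$. Within a cube, the kernel differs from a fixed translate of $K^{>}$ by at most the same translate of $CR(R+|x|)^{-4}$, whose integral is a constant. Each cube therefore contributes $C\|\phi\|$, and the exponential makes the sum converge. For smooth $\phi$, Eq.~\eqref{max2} holds uniformly in $\xi$, with error $O(h_n+R/L_n)$. Equation~\eqref{max1} extends it to all $\phi$.

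Next define a reference problem. Place a molecule at the center of a ball of radius $R_1$, and fill the ball with a Poisson gas of density $\nu$. Let $\Phi_R(\nu,b;t)$ be the mean polarization of the central molecule, for couplings of range $R$ and a spatially uniform field $b(s)$. The lattice configuration around $[L_n\xi]$ converges in distribution to this gas, with $\nu=g(\xi)$. The polarization is bounded and almost everywhere continuous in the positions. In a uniform field, its mean thus converges to $\Phi_R$.

Take any bounded trial profile $\phi(\xi,s)$. Around $[L_n\xi]$, replace the field $\cK_nm_n$ by the uniform field $\cK\phi(\xi,s)$. Equations~\eqref{meanw}, \eqref{LRold} and \eqref{duh} bound the mean error, up to a negligible term, by
\[
C\int_0^tR^{C_0(t-s)}\sup_ye^{-|y-L_n\xi|/R}\,|\cK_nm_n(y,s)-\cK\phi(\xi,s)|\,ds .
\]
Combining this with Eqs.~\eqref{reduce}, \eqref{max1} and \eqref{max2} gives
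\begin{multline}\label{volt}
\limsup_n\|m_n(t)-g\,\Phi_R(g,\cK\phi;t)\|\\
\le\frac CR+C\int_0^tR^{C_0(t-s)}\limsup_n\|m_n(s)-\phi(s)\|\,ds .
\end{multline}

Let $\vartheta(t)=\limsup_{n,n'}\|m_n(t)-m_{n'}(t)\|$. Choose $\phi=m_l$, use the triangle inequality, and let $l\to\infty$. For all large $R$ we find
\[
\vartheta(t)\le\frac CR+C\int_0^tR^{C_0(t-s)}\vartheta(s)\,ds .
\]
If $\vartheta$ vanishes up to a time $t_0$, Gronwall's inequality gives $\vartheta(t)\le CR^{-1+C_0(t-t_0)}$. Letting $R\to\infty$ shows that it vanishes up to $t_0+1/(2C_0)$. Finitely many such steps reach $T$.

Hence $m_n(t)$ converges to a limit $m(t)$. Interlacing two sequences shows that the limit does not depend on how $f\to0$ and $L\to\infty$. Setting $\phi=m$ in Eq.~\eqref{volt} gives the self-consistency condition
\begin{equation}\label{self}
\|m(t)-g\,\Phi_R(g,\cK m;t)\|\le C/R,
\end{equation}
and we define $\cC_g(t)=\int m(\xi,t)\,d\xi\big/\!\int g$.

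It remains to pass from averages to individual clouds. We have $L_n^{-3}\E\sum_iP_{x_i}=\int m_n$ and $N/L_n^3\to\int g$. By Eq.~\eqref{reduce}, each $P_x$ can be replaced, with mean error $C/R$ uniformly in time, by a function of the occupations within $R_1$ of $x$. The sum of these functions has variance $O(L_n^3R_1^3)$. This proves convergence in probability at each time. Over an interval of length $u$, each function changes by at most $\min(2,Cu\sum_j|K(x-x_j)|)$, with the sum cut off at $R$. The mean of this quantity tends to zero with $u$, uniformly in $n$. The limit is therefore continuous and the convergence is uniform, which proves Eq.~\eqref{main}.

\subsection{Initial decay of the contrast}

For small $t$ we use Eq.~\eqref{self} with $T=1$ and $R=t^{-2}$. Set $r^3=t^{2/3}$ and distinguish three cases for the central molecule.

If it has no neighbor within $r$, we use $1-P=2\|Q\psi_t\|^2$. The field commutes with $Q$, so $\|Q\psi_t\|\le Ct\sum_j|K(x_j)|$. The mean square of this sum is at most $Cr^{-3}+C\ln^2(R/r)$. This case contributes $O(t^{4/3})$ to $1-\Phi_R$.

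The probability of one neighbor within $r$ and another within $2r$ is $O(r^6)=O(t^{4/3})$.

Otherwise there is a single neighbor at $|y|<r$ and no other within $2r$, which has probability $O(r^3)$. For an isolated pair, $H$ couples the initial state only to the state with both spins reversed. The two have equal diagonal energies, and the matrix element has modulus $|(1-\Delta)K(y)|$, so $P=\cos[2(1-\Delta)K(y)t]$. The other molecules and the field change this on average by at most $Ct\ln(1/t)+C\int_0^t|b|\,ds$. Since $b=\cK m$ is bounded in $L^2$, their total effect on $\cC_g$ is $O(r^3t\ln(1/t))$.

The leading contribution to $1-\Phi_R$ is therefore
\[
\nu\int_{|y|<r}\big(1-\cos[2(1-\Delta)K(y)t]\big)\,dy=\frac\pi3\,\nu|1-\Delta|\,t\int|1-3\cos^2\theta|\,d\Omega+O(t^2/r^3),
\]
multiplied by the Poisson factor $1+O(r^3)$. The angular integral is $16\pi/(3\sqrt3)$. Setting $\nu=g(\xi)$ and averaging with weight $g$ gives Eq.~\eqref{slope}.

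\section{Outlook: open directions}

The inverse-density law is an exact asymptotic property of the dipolar spin model, and it extends from the coherence time to the full contrast curve. Several questions remain.

\subsection{Cluster methods and the shape of the cloud}
Equation~\eqref{reduce} shows that a finite cluster gives a controlled approximation at every filling, provided that it is supplemented by the field of the distant molecules. That field is absent from the moving-average cluster expansion at fixed cluster size. It depends on the shape of the cloud through $\cK m$. We have not determined how strongly it affects $\cC_g$, although by Eq.~\eqref{slope} it does not enter the initial rate. That rate therefore measures $\bar f$ in a large dilute cloud, whatever its aspect ratio.

\subsection{Finite clouds and long times}
Our constants grow very rapidly with $T$, so the estimates do not provide useful error bars at present molecule numbers. We have also assumed independent site occupations and ideal pulses. Inhomogeneous light shifts are allowed in Eq.~\eqref{LRnew}, but they are not included in the scaling law. Finally, we have no closed form for $\cC_g$ beyond its initial slope, and our argument does not decide whether it decays to zero at long times.

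\begin{thebibliography}{99}
\bibitem{Covey} J. P. Covey, S. A. Moses, J. Ye, and D. S. Jin, \emph{Controlling a quantum gas of polar molecules in an optical lattice}, arXiv:1609.07671.
\bibitem{Yan} B. Yan \emph{et al.}, Nature \textbf{501}, 521 (2013).
\bibitem{Hazzard} K. R. A. Hazzard \emph{et al.}, Phys. Rev. Lett. \textbf{113}, 195302 (2014).
\bibitem{Carroll} A. N. Carroll \emph{et al.}, \emph{Observation of generalized $t$-$J$ spin dynamics with tunable dipolar interactions}, arXiv:2404.18916.
\bibitem{Signoles} A. Signoles \emph{et al.}, Phys. Rev. X \textbf{11}, 011011 (2021).
\bibitem{Franz} T. Franz \emph{et al.}, \emph{Observation of anisotropy-independent magnetization dynamics in spatially disordered Heisenberg spin systems}, arXiv:2209.08080.
\bibitem{Abragam} A. Abragam, \emph{The Principles of Nuclear Magnetism} (Oxford, 1961), Ch.~IV, which presents Anderson's statistical theory.
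\bibitem{Feldman} E. B. Fel'dman and S. Lacelle, J. Chem. Phys. \textbf{104}, 2000 (1996).
\bibitem{Dzheparov} F. S. Dzheparov, A. A. Lundin, and T. N. Khazanovich, Sov. Phys. JETP \textbf{65}, 314 (1987).
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972).
\bibitem{HK} M. B. Hastings and T. Koma, Commun. Math. Phys. \textbf{265}, 781 (2006).
\bibitem{Guo} A. Y. Guo, M. C. Tran, A. M. Childs, A. V. Gorshkov, and Z.-X. Gong, \emph{Signaling and scrambling with strongly long-range interactions}, arXiv:1906.02662.
\bibitem{Shou} L. Shou, A. Le, T. Upadhyaya, T. C. Mooney, and A. V. Gorshkov, \emph{Optimal Frobenius light cones for power-law systems in any dimension}, arXiv:2611.18829.
\bibitem{Bru} J.-B. Bru and W. de Siqueira Pedra, \emph{Lieb--Robinson bounds for multi-commutators and applications to response theory}, arXiv:1702.08869.
\bibitem{BC} H. Bahouri and J.-Y. Chemin, Arch. Rational Mech. Anal. \textbf{127}, 159 (1994).
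\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions} (Princeton, 1970), Ch.~II.
\bibitem{Grafakos} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed. (Springer, 2014), Secs.~5.3--5.5.
\bibitem{Deville} G. Deville, M. Bernier, and J. M. Delrieux, Phys. Rev. B \textbf{19}, 5666 (1979).
\bibitem{ES} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities} (Oxford, 2013), Theorem~3.1.
\end{thebibliography}

\end{document}
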